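\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\eu}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
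\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\title[Completeness of the $\Z_2$ invariant for interacting insulators]{Many-body Wannier bases and completeness of the $\Z_2$ invariant for interacting time-reversal symmetric insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the time-reversal symmetric (TRS) states of interacting fermions on $\Z^2$ which can be disentangled by a charge-conserving quasi-local evolution when time reversal is ignored. No periodicity and no smallness of the interaction is assumed. We prove that these states form at most two phases.

It follows that the many-body Fu--Kane--Mele index of Bachmann, Bols and Rahnama is a complete invariant on this class. It is the only obstruction to a many-body Wannier basis made of Kramers pairs, and every state in the class can be deformed symmetrically into a band insulator. The proof builds the deformation cell by cell. It also expresses the invariant as the parity of a sum of four electric charges.
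\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A two-dimensional band insulator with a time-reversal symmetry of fermionic type (class AII) is either an ordinary insulator or a quantum spin Hall insulator \cite{KM,FK}. Wannier functions give a sharp form to this alternative. Cornean, Monaco and Teufel \cite{CMT} construct a localized Wannier basis for every such insulator. They also show that the basis can be arranged in Kramers pairs exactly when a $\Z_2$ invariant vanishes (see also \cite{FMP}). The last statement contains two separate facts: the invariant is an obstruction, and there is no other obstruction. It is the second fact that turns an invariant into a classification.

Electrons interact, and both facts must be examined again for interacting systems. The first one survives. Bachmann, Bols and Rahnama \cite{BBR} have extended the $\Z_2$ invariant to short-range entangled many-body states, so interactions cannot merge the two phases. The second fact amounts to asking whether interactions create \emph{new} phases. This is a real possibility: in three dimensions, they are predicted to enlarge the classification from $\Z_2$ to $\Z_2^3$. In two dimensions topological field theory predicts that nothing new appears \cite{FH}. The field-theoretic description is, however, an assumption about lattice systems, and the Bloch bundle, on which the one-particle proofs rest, is no longer available.

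The goal of this paper is to prove the two-dimensional prediction on the lattice. We consider all TRS states which admit a \emph{many-body Wannier basis}, that is, which can be transformed into an occupation-number state by a charge-conserving quasi-local evolution. This evolution is allowed to break time reversal, just as the Wannier basis of a quantum spin Hall insulator does. We show that these states form exactly two phases (Theorems \ref{thm:two} and \ref{thm:complete}), and we give a formula for the invariant in terms of charges (Theorem \ref{thm:charges}).

The starting point is that a disentangling evolution and its time-reversed copy do the same job. We tile the plane with large bricks, and attach to each brick an Ising spin which selects one of the two. Time reversal flips all the spins. The construction then has four steps.
\begin{itemize}
\item The selected evolution disentangles the interior of each brick. What remains lives on the walls between bricks.
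\item Each wall is a one-dimensional system, and can be cut at its midpoint. What remains is a finite cluster around each junction of three walls.
\item The clusters carry charges and phases which depend on the spins. We remove this dependence. The only obstruction is the parity of one integer.
\item We make the spins quantum, so that all the operations become symmetric. The small errors made along the way are then removed by a quadratically convergent iteration.
\end{itemize}

Section \ref{sec:main} states the problem and the results. Section \ref{sec:general} introduces the bricks and the $\Z_2$ index attached to the junctions. The one-dimensional step is carried out in Section \ref{sec:walls} and the two-dimensional one in Section \ref{sec:2d}. The main theorems are deduced in Section \ref{sec:Z2}. The final iteration is contained in Appendix \ref{sec:iteration}.

\subsection{Comparison with the literature}

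For non-interacting fermions, periodicity has recently been removed both from the classification of gapped phases \cite{CS} and from the existence theory of Wannier bases \cite{Bols}. These results concern one-particle projections and do not apply to interacting states.

For interacting systems, complete classifications are known in one dimension \cite{O1,KSY}; fermionic chains are studied in \cite{BO}. In two dimensions, indices have been constructed for spin systems \cite{O2,So} and for the symmetry class considered here \cite{BBR}. Such indices bound the number of phases from below. Our contribution is the matching upper bound, which to our knowledge has not been proved before in class AII.

Several ideas in the proof come from elsewhere. Fluctuating domain walls decorated with charges were introduced in \cite{CLV}. They were used in \cite{Me,SA} to build solvable models of the quantum spin Hall phase, and \cite{GJF} explains their relation to Kitaev's homotopy-theoretic picture of phases. These works go from an invariant to a model, whereas we have to bring an \emph{arbitrary} state to decorated form. Half-integer charges on magnetic domain walls were predicted in \cite{QHZ}. Group-valued ancillas are used to simplify symmetry actions on spin chains in \cite{SS}. Our cutting of walls uses the split property, in the spirit of \cite{Ma,BO,KSY}. The iteration in the Appendix is a relative of those in \cite{BHM,DS}.

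We make no claim about states outside Assumption \ref{ass}. In particular, one expects that every symmetric short-range entangled state has a \emph{charge-conserving} disentangler, but we do not prove this. Also, localization below means decay faster than any power, rather than exponential decay.

\section{Statement of the problem and main results}\label{sec:main}

\subsection{Statement of the problem}

A \emph{lattice system} has $n<\infty$ Kramers pairs of fermionic modes $a_{x,j,\uparrow},a_{x,j,\downarrow}$ at each site $x\in\Z^2$. We write $\A$ for the CAR algebra they generate, and $\A_X$ for the subalgebra of a region $X$. Distances are taken in the supremum norm, and $X^r$ is the $r$-neighbourhood of $X$.

The gauge group acts by $\tau_t(a)=\eu^{-\iu t}a$ on each mode. An operator is \emph{neutral} if it is fixed by all $\tau_t$. Neutral operators are even, and so commute with operators located elsewhere. Time reversal is the antilinear $*$-automorphism given by
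\[ \theta(a_{x,j,\uparrow})=a_{x,j,\downarrow},\qquad \theta(a_{x,j,\downarrow})=-a_{x,j,\uparrow}. \]
Since $\theta^2=\tau_\pi$, it is an involution on neutral operators. A state $\psi$ is \emph{symmetric} if it is gauge invariant and $\psi(\theta A)=\overline{\psi(A)}$. \emph{Applying} a unitary $U$ to $\psi$ gives the state $A\mapsto\psi(U^*AU)$.

An \emph{occupation state} $\omega$ is one in which every mode is either empty or occupied. It determines a rank-one projection $p_x\in\A_{\{x\}}$ at each site. For finite $X$, the projection $P_X=\prod_{x\in X}p_x$ satisfies
\begin{equation}\label{eq:P}
P_XAP_X=\omega(A)P_X,\qquad A\in\A_X .
\end{equation}
A symmetric occupation state is called \emph{atomic}. In such a state each Kramers pair is empty or doubly occupied.

All tensor products are graded. \emph{Stacking} two systems means taking their tensor product site by site. When we add modes at some sites only, the other sites are padded with empty modes.

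\begin{definition}[Locally generated automorphisms]
A \emph{generator} is a family of neutral, anti-self-adjoint operators $\Phi(t,Z)\in\A_Z$, indexed by finite sets $Z$ and continuous in $t\in[0,1]$, such that
\[ \norm{\Phi}_k:=\sup_{t,x}\sum_{Z\ni x}(1+\diam Z)^k\norm{\Phi(t,Z)}<\infty\qquad\text{for all }k. \]
For finite $X$, let $V_X$ be the value at $t=1$ of the solution to $\partial_tV=\sum_{Z\subset X}\Phi(t,Z)V$, $V(0)=1$, and put $\alpha_X(A)=V_X^*AV_X$. For infinite $X$, define $\alpha_X$ as the limit over finite subsets \cite{NSY}. We call $\alpha=\alpha_{\Z^2}$ a \emph{locally generated automorphism} (LGA). It is \emph{symmetric} if $\theta\Phi(t,Z)=\Phi(t,Z)$ for all $t,Z$.
\end{definition}

LGAs are the many-body counterpart of parallel transport along a path of gapped Hamiltonians. Concatenating and reversing generators shows that they form a group, as do the symmetric ones. Note that our LGAs conserve charge by definition.

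\begin{assumption}\label{ass}
The state $\psi$ has the following properties:
\begin{enumerate}[label=$(\mathrm S_\arabic*)$]
\item \emph{symmetry}: $\psi$ is symmetric;
\item \emph{existence of a many-body Wannier basis}: after stacking $\psi$ with an atomic state, there is an LGA $\alpha$, not necessarily symmetric, such that $\omega_0:=\psi\circ\alpha$ is an occupation state.
\end{enumerate}
\end{assumption}

\begin{definition}[Phases]
Two states are \emph{equivalent}, $\psi\sim\psi'$, if $(\psi\otimes\omega)\circ\beta=\psi'\otimes\omega'$ for some atomic states $\omega,\omega'$ and some symmetric LGA $\beta$. An equivalence class is a \emph{phase}. A state is \emph{trivial} if it is equivalent to an atomic state.
\end{definition}

On-site permutations of Kramers pairs are symmetric LGAs, because the compact symplectic group is connected. Hence $\sim$ is an equivalence relation compatible with stacking, and all atomic states are equivalent.

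\begin{remark}[Band insulators]\label{rem:band}
Let $P(\mathbf k)$ be an analytic, periodic and TRS family of projectors on $\C^{2n}$. Its quasi-free state satisfies Assumption \ref{ass}. Indeed, \cite[Thm.~2.5 and Rem.~2.9]{CMT} provide analytic periodic frames for $P$ and for $1-P$. Together they form a unitary matrix $U(\mathbf k)$ which diagonalizes $P(\mathbf k)$. After multiplying one column by a character of the torus, $\det U$ has no winding. Since $\pi_2(U(2n))=0$, the map $U$ is then smoothly homotopic to the identity. The second quantization of this homotopy is the required LGA.
\end{remark}

\begin{problem}
Determine the phases of the states satisfying Assumption \ref{ass}. For a trivial state, construct a symmetric LGA which disentangles it.
\end{problem}

\subsection{Main results}

Our central result is the following upper bound on the number of phases.

\begin{theorem}\label{thm:two}
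Let $\psi$ and $\psi'$ satisfy Assumption \ref{ass}. If neither of them is trivial, then $\psi\otimes\psi'$ is trivial and $\psi\sim\psi'$. In particular, there are at most two phases.
\end{theorem}

The lower bound is known. We quote it in the form we need; it is not used in the proof of Theorem \ref{thm:two}.

\begin{theorem}[Bachmann--Bols--Rahnama \cite{BBR}]\label{thm:BBR}
There is an index $\Ind(\psi)\in\Z_2$, defined in particular for all states satisfying Assumption \ref{ass}, which is constant on phases, vanishes on atomic states, and equals the Fu--Kane--Mele invariant on band insulators.
\end{theorem}

On band insulators, $\Ind$ therefore also agrees with the other indices compared in \cite[Thm.~2.7]{CMT}. Let $\psi_{\mathrm{KM}}$ be the ground state of the Kane--Mele model \cite{KM} in its topological phase, so that $\Ind(\psi_{\mathrm{KM}})=1$.

\begin{theorem}\label{thm:complete}
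Two states satisfying Assumption \ref{ass} are equivalent if and only if they have the same index. Such a state $\psi$ is trivial if $\Ind(\psi)=0$, and is equivalent to $\psi_{\mathrm{KM}}$ if $\Ind(\psi)=1$.
\end{theorem}

The construction also shows what the index measures. In Section \ref{sec:general} we define an integer $q_v(\sigma_1,\sigma_2,\sigma_3)$. It is the charge of the cluster left at a junction $v$ when the three surrounding bricks, of size $L$, are disentangled by $\alpha$ (if $\sigma_i=+$) or by its time reverse (if $\sigma_i=-$).

\begin{theorem}\label{thm:charges}
Let $\psi$ satisfy Assumption \ref{ass}. For all sufficiently large $L$ and every junction $v$,
\begin{equation}\label{eq:charges}
\Ind(\psi)=q_v(+,+,+)+q_v(-,+,+)+q_v(+,-,+)+q_v(+,+,-)\mod 2 .
\end{equation}
\end{theorem}

Theorems \ref{thm:two}, \ref{thm:complete} and \ref{thm:charges} are proved in Section \ref{sec:Z2}.

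\subsection{Relation with Wannier bases}

The operators $\alpha(a_{x,j,s})$ given by $(\mathrm S_2)$ play the role of Wannier functions. Theorem \ref{thm:complete} says when they can be chosen in Kramers pairs.

\begin{corollary}
Let $\psi$ satisfy Assumption \ref{ass} and $\Ind(\psi)=0$. After stacking $\psi$ with an atomic state, the following hold.
\begin{enumerate}
\item There are generators $\tilde a_{x,j,s}$ of $\A$ which obey the canonical anticommutation relations, transform under $\tau_t$ and $\theta$ as the $a_{x,j,s}$ do, and satisfy $\psi(\tilde a_{x,j,s}^*\tilde a_{x,j,s})\in\{0,1\}$. Each $\tilde a_{x,j,s}$ is within $O(r^{-\infty})$ of $\A_{\{x\}^r}$, uniformly in $x$.
\item Every region $X$ carries a symmetric Hamiltonian with commuting quasi-local terms, whose ground state is unique and gapped. This state agrees with $\psi$ up to $O(d^{-\infty})$ on local observables at distance $d$ from the complement of $X$.
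\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:complete}, $\psi\circ\beta$ is atomic for a symmetric LGA $\beta$. Let $p_x$ be the projections of this atomic state. Take $\tilde a_{x,j,s}=\beta(a_{x,j,s})$ and the Hamiltonian $\sum_{x\in X}(1-\beta_X(p_x))$. The decay statements follow from Lemma \ref{lem:LR} below.
\end{proof}

\subsection{Locality estimates}

\begin{lemma}\label{lem:LR}
Let $\Phi,\Phi'$ generate $\alpha,\alpha'$, and let $X$ be a possibly infinite region. Suppose that, for every $x\in X$, the generators agree on all sets $Z\subset\{x\}^{r_x}$, where $r_x\ge1$. Then for every $k$
\[ \norm{\alpha(A)-\alpha'(A)}\le C_k\norm A\sum_{x\in X}r_x^{-k},\qquad A\in\A_X . \]
The constants depend only on bounds for the norms $\norm\Phi_j$, $\norm{\Phi'}_j$, and not on the number of modes per site.
\end{lemma}

\begin{proof}
Let $A'$ be the evolution of $A$ between any two times, and let $D\in\A_Z$ be even. The Lieb--Robinson bound for fermions \cite{NSY} gives, for every $k$,
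\[ \norm{[A',D]}\le C_k\norm A\norm D\sum_{x\in X}\sum_{z\in Z}(1+|x-z|)^{-k}. \]
Insert this in Duhamel's formula for $\alpha-\alpha'$. If the generators differ on $Z$ and $z\in Z$, then $|x-z|\ge r_x/2$ or $\diam Z\ge r_x/2$. In both cases the sum over $Z$ and $z$ is $O(r_x^{-\infty})$.
\end{proof}

In particular, $\alpha(A)$ is within $C_k|X|r^{-k}\norm A$ of $\alpha_{X^r}(A)\in\A_{X^r}$.

We shall also use the Cauchy--Schwarz estimate
\begin{equation}\label{eq:CS}
|\varphi(A)-\varphi(PAP)|\le2\norm A\sqrt{1-\varphi(P)},
\end{equation}
valid for any state $\varphi$ and projection $P$. It has the following consequence. Suppose that the restriction of a gauge-invariant state to a region is close in norm to an occupation state or, for a finite region, to a vector of definite charge. Then the state is close to the product of that pure state with its own restriction to the complement.

Finally, our constructions depend on a length $L$, which runs through an unbounded set of multiples of $100$. We write $u\approx u'$ if the distance between $u$ and $u'$ is $O(L^{-\infty})$, uniformly in positions and in spin configurations. For states and operators the distance is the norm distance.

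\section{Resolutions: generalities}\label{sec:general}

From now on $\psi$ includes the atomic factor in $(\mathrm S_2)$, so that $\psi\circ\alpha=\omega_0$.

\subsection{The brick pattern}

Draw the grid $L\Z^2$, shifted by $(\frac12,\frac12)$ so that no site lies on it. Its vertices $v$ are the \emph{junctions}. The \emph{walls} $e$ are all its horizontal edges, together with the vertical edges from $L(i,j)$ to $L(i,j+1)$ with $i+j$ even. The walls divide the plane into \emph{bricks} $b$ of size $2L\times L$.

The combinatorics is that of the honeycomb lattice. Three walls and three bricks meet at each junction. Each brick has six neighbours, six walls and six junctions; we write $e\in\partial b$ and $v\in\partial b$.

The \emph{cell} $S_v$ is the square of side $L$ centred at $v$. The \emph{box} $B_e$ is the square of side $L/5$ centred at the midpoint of $e$. It is bisected by the common side of the two cells at the ends of $e$ (Figure \ref{fig}).

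\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[gray!25] (1.5,0.5) rectangle (2.5,1.5);
\foreach \j in {0,1,2} \draw[thick] (-.5,\j)--(4.5,\j);
\foreach \i in {0,2,4} \draw[thick] (\i,0)--(\i,1);
\foreach \i in {1,3} \draw[thick] (\i,1)--(\i,2);
\draw (1.4,.9) rectangle (1.6,1.1);
\draw (2.4,.9) rectangle (2.6,1.1);
\draw (1.9,.4) rectangle (2.1,.6);
\node at (2,1.75) {$\sigma_1$};
\node at (.8,.5) {$\sigma_2$};
\node at (3.2,.5) {$\sigma_3$};
\end{tikzpicture}
\caption{A cell (shaded), with its three boxes and three bricks.}
\label{fig}
\end{figure}

A \emph{configuration} $\sigma$ assigns a spin $\sigma_b=\pm$ to every brick. We write $\sigma^b$ for the configuration with the spin at $b$ flipped, and $\nabla_bf(\sigma)=f(\sigma^b)-f(\sigma)$. We put $\kappa_e(\sigma)=1$ if the two spins adjacent to $e$ differ, and $\kappa_e(\sigma)=0$ otherwise. A family of neutral operators $G(\sigma)$ is \emph{covariant} if $\theta G(\sigma)=G(-\sigma)$.

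\subsection{Resolutions and their index}

\begin{definition}[Resolution]\label{def:res}
A \emph{resolution} of $\psi$ consists of the following data, for each $L$ in an unbounded set:
\begin{itemize}
\item additional modes in an atomic state, whose number per site is bounded for fixed $L$;
\item for each brick, a covariant unitary $V_b(\sigma)\in\A_b$ depending only on $\sigma_b$;
\item for each wall, a covariant unitary $C_e(\sigma)\in\A_{B_e}$ depending only on the two adjacent spins.
\end{itemize}
Let $\psi_\sigma$ be the state obtained by applying first all $V_b(\sigma)$ and then all $C_e(\sigma)$. We require that the restriction $\rho_v(\sigma)$ of $\psi_\sigma$ to each cell $S_v$ be $\approx$ the state of a unit vector $\chi_v(\sigma)$ of definite charge $q_v(\sigma)$.
\end{definition}

The cell $S_v$ and its three boxes lie inside the three bricks at $v$. Hence $\rho_v(\sigma)$ depends only on their three spins. Moreover $\rho_v(-\sigma)$ is the time reverse of $\rho_v(\sigma)$. For large $L$ the integer $q_v(\sigma)$ is determined by $\rho_v(\sigma)$, so it is a function of these three spins with $q_v(-\sigma)=q_v(\sigma)$.

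Flipping one spin is a local operation. The state $\psi_{\sigma^b}$ is obtained by applying to $\psi_\sigma$ the neutral unitary
\begin{equation}\label{eq:w}
w_b(\sigma)=\Big(\prod_{e\in\partial b}C_e(\sigma^b)\Big)\,V_b(\sigma^b)\,V_b(\sigma)^*\,\Big(\prod_{e\in\partial b}C_e(\sigma)\Big)^*.
\end{equation}
It acts on the six cells $S_v$, $v\in\partial b$, and depends only on $\sigma_b$ and the six neighbouring spins.

\begin{proposition}\label{prop:J}
For a resolution and for large $L$,
\begin{equation}\label{eq:q}
q_v(\sigma)=n_v+\sum_{e\ni v}y_{v,e}\,\kappa_e(\sigma),\qquad n_v\in\Z,\quad y_{v,e}\in\tfrac12\Z ,
\end{equation}
and $y_{v,e}=-y_{v',e}$ for every wall $e$ with ends $v,v'$. The parity
\[ \J:=2y_{v,e}\mod 2 \]
is independent of $v$ and $e$, and equals the right-hand side of \eqref{eq:charges}. It is additive when two resolutions are stacked.
\end{proposition}

\begin{proof}
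The even real functions of three spins have the basis $1$, $(\kappa_e)_{e\ni v}$. This gives \eqref{eq:q} with real coefficients. The four charges in \eqref{eq:charges} are $n_v$ and the three numbers $n_v+y_{v,e}+y_{v,e'}$, $e\neq e'$. They are integers, so the three $y_{v,e}$ lie in $\frac12\Z$ and are congruent modulo $1$. The sum of the four charges is $4n_v+2\sum_ey_{v,e}$, which is $2y_{v,e}$ modulo $2$.

By \eqref{eq:CS}, on the six cells around $b$ the state $\psi_\sigma$ is $\approx$ a vector of charge $\sum_{v\in\partial b}q_v(\sigma)$. Since $w_b(\sigma)$ is neutral and acts on these cells,
\[ 0=\sum_{v\in\partial b}\nabla_bq_v=\sum_{e\in\partial b}(y_{v,e}+y_{v',e})\,\nabla_b\kappa_e . \]
The six signs $\nabla_b\kappa_e=\pm1$ can be chosen independently, so each coefficient vanishes. Hence $\J$ is the same at adjacent junctions.

Two resolutions on common scales are stacked by multiplying their unitaries, with the same spins for both. The charges then add.
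\end{proof}

Thus $\J=1$ means that turning a wall into a domain wall transports a half-integer charge along it. Our problem is reduced to the following statement.

\begin{theorem}\label{thm:res}
Let $\psi$ satisfy Assumption \ref{ass}.
\begin{enumerate}
\item There is a resolution of $\psi$, defined for all large multiples $L$ of $100$.
\item If a resolution of $\psi$ has $\J=0$ for an unbounded set of $L$, then $\psi$ is trivial.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section \ref{sec:walls}, and part (2) in Section \ref{sec:2d}.

\section{The construction along the walls}\label{sec:walls}

\subsection{Cutting a weakly correlated state}

A \emph{register} is a set of $2M$ additional modes, with $M$ even, prepared in an atomic state of charge $M$.

\begin{proposition}\label{prop:cut}
Let $\Z^2$ be the disjoint union of $\Lambda_1$, $\Lambda_2$ and a finite set $B$ carrying $m$ modes. Let $\varphi$ be a pure gauge-invariant state, with restrictions $\varphi_i$ to $\Lambda_i$, such that
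\[ \norm{\varphi|_{\Lambda_1\cup\Lambda_2}-\varphi_1\otimes\varphi_2}\le\eta<1/10 . \]
Add two registers $R_1,R_2$, whose size depends only on $m$. Then there is a neutral unitary on $B\cup R_1\cup R_2$ which takes the state to within $C\sqrt\eta$ of a product
\[ \chi_1\otimes(\text{vacuum on }B)\otimes\chi_2 . \]
Here $\chi_i$ is a gauge-invariant state on $\Lambda_i\cup R_i$, and $C$ is a universal constant.
\end{proposition}

\begin{proof}
Let $(\pi,\Hi,\Omega)$ be the GNS triple of $\varphi$. It is irreducible, and the gauge group is implemented by a charge operator $Q$ with $Q\Omega=0$. Put $\M_i=\pi(\A_{\Lambda_i})''$.

\emph{Step 1: $\M_i$ is a factor.} An even element of the centre of $\M_i$ commutes with all of $\pi(\A)$, so it is a scalar. Hence the odd part of the centre is either zero or spanned by a self-adjoint unitary $c$. In the second case the gauge group sends $c$ to $\pm c$, and by continuity it fixes $c$. This is impossible, because $\tau_\pi$ changes the sign of odd elements.

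\emph{Step 2: $\M_i$ is of type I.} Since $B$ is finite, the restriction of $\pi$ to $\A_{\Lambda_1\cup\Lambda_2}$ is a finite direct sum of irreducible representations. Disjoint states are at distance $2$, so this restriction is not disjoint from the GNS representation of $\varphi_1\otimes\varphi_2$. The von Neumann algebra $\mathcal N$ generated by the latter therefore has a central projection $z\ne0$ such that $\mathcal Nz$ is of type I.

The GNS space of $\varphi_1\otimes\varphi_2$ is the tensor product of those of $\varphi_1$ and $\varphi_2$. By Step 1, the algebra $\A_{\Lambda_1}$ generates on the first factor a copy of $\M_1$. Compression to the cyclic vector of the second factor is a normal conditional expectation $E\colon\mathcal N\to\M_1$. The element $E(z)$ is central, and so equals the number $(\varphi_1\otimes\varphi_2)(z)>0$. Thus $A\mapsto zE(A)/E(z)$ is a normal conditional expectation of $\mathcal Nz$ onto $\M_1z\cong\M_1$.

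By a theorem of Tomiyama \cite{T}, the range of a normal conditional expectation on a type I algebra is of type I. Hence $\M_1$ is of type I, and the same argument applies to $\M_2$.

\emph{Step 3: density matrices.} Write $\M_i\cong\mathcal B(\K_i)$. The gauge group acts on this algebra through a charge operator $Q_i$, which we normalize to have integer spectrum. In particular the parity $\eu^{\iu\pi Q_i}$ belongs to $\M_i$. A Jordan--Wigner transformation with these parities gives
\[ \Hi=\K_1\otimes\K_2\otimes\mathcal F_B,\qquad Q=Q_1+Q_2+Q_B-N, \]
where $\mathcal F_B$ is the Fock space of $B$ and $N$ is an integer.

The reduced density matrices of $\Omega$ commute with the respective charges, and $\norm{\varrho_{12}-\varrho_1\otimes\varrho_2}_1\le\eta$. The matrix $\varrho_{12}$ has rank at most $2^m$, and on its support $Q_1+Q_2$ lies in $I=[N-m,N]$.

The $2^m$ largest eigenvalues of $\varrho_1\otimes\varrho_2$ therefore have total weight at least $1-\eta$. The same then holds for each $\varrho_i$. Likewise, $Q_1+Q_2\in I$ with probability at least $1-\eta$ in the state $\varrho_1\otimes\varrho_2$. Fixing a suitable value of one charge, we find integer intervals $I_i$ of length $m$ such that $Q_i\in I_i$ with probability at least $1-\eta$. As $3\eta<1$, the set $I_1+I_2$ meets $I$.

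We may thus replace $\varrho_i$, with an error $O(\eta)$, by a density matrix $\varrho_i'$ which commutes with $Q_i$, has rank at most $2^m$, and has charges in $I_i$.

\emph{Step 4: the unitary.} Choose an even $M\ge 3m$ such that $\binom{2M}{M+j}\ge2^m$ for $|j|\le3m$, and fix $j_1\in I_1$. Purify $\varrho_1'$ with $R_1$ to a vector $\chi_1$ of total charge $M+j_1$. Purify $\varrho_2'$ with $R_2$ to a vector $\chi_2$ of total charge $M+N-j_1$. This is possible because all the register charges required differ from $M$ by at most $3m$.

Let $\xi'$ be the product of $\chi_1$, $\chi_2$ and the vacuum on $B$. Let $\xi$ be the product of $\Omega$ and the initial register states. Both vectors have total charge $N+2M$, and their reduced density matrices on $\K_1\otimes\K_2$ differ by $O(\eta)$.

By Uhlmann's theorem \cite{U}, a unitary on the remaining factor takes $\xi$ to within $O(\sqrt\eta)$ of $\xi'$. This unitary comes from the polar decomposition of $\Tr_{\K_1\otimes\K_2}\ket{\xi'}\bra\xi$. That operator commutes with the charge, so the unitary can be chosen neutral.
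\end{proof}

\subsection{The brick and wall unitaries}

Put $\alpha^+=\alpha$ and $\alpha^-=\theta\alpha\theta^{-1}$; the latter is generated by $\theta\Phi$. Since $\psi$ is symmetric, both $\psi\circ\alpha^\pm$ are occupation states. We define $V_b(+)=V_b$, the evolution of $\Phi$ restricted to $b$, and $V_b(-)=\theta(V_b)$.

To define $C_e$, we extend the wall $e$ to a straight line. Choose coordinates in which this line is $\{x_2=0\}$ and the midpoint of $e$ is the origin. Let $s,s'$ be the spins above and below $e$, and consider the pure state
\[ \varphi=\psi\circ\alpha^{s}_{\{x_2>0\}}\circ\alpha^{s'}_{\{x_2<0\}} . \]

\begin{lemma}\label{lem:wall}
Let $\Lambda_1=\{x_1<0\}\setminus B_e$ and $\Lambda_2=\{x_1>0\}\setminus B_e$. Then $\varphi|_{\Lambda_1\cup\Lambda_2}\approx\varphi_1\otimes\varphi_2$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:LR} with $r_x=|x|/2$. The resulting errors are bounded by $C_k\sum_{x\notin B_e}|x|^{-k}$, and hence are $\approx0$.

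On the cone $\{x_2\ge|x_1|\}\setminus B_e$ we may replace $\alpha^s_{\{x_2>0\}}$ by $\alpha^s$. So $\varphi$ is $\approx$ an occupation state there. The same holds on the opposite cone. By \eqref{eq:CS}, both cones factor out.

It remains to consider $\{|x_1|>|x_2|\}\setminus B_e$. Write $\varphi=\omega_0\circ\gamma$, where $\gamma$ is an LGA whose generator is bounded independently of $L$, $e$, $s$ and $s'$. On this region we may delete from the generator all terms which meet both sides of $\{x_1=0\}$. The resulting state is a product between the two sides.

Thus $\varphi|_{\Lambda_1\cup\Lambda_2}$ is $\approx$ some product state on $\Lambda_1\cup\Lambda_2$, and hence $\approx$ the product of its own restrictions.
\end{proof}

Place two registers in $B_e$, one in each of the two cells. For $s=+$, let $C_e(s,s')$ be the unitary given by Lemma \ref{lem:wall} and Proposition \ref{prop:cut}. For $s=-$, define it by covariance. Applying $\theta$ shows that the conclusion of Proposition \ref{prop:cut} holds in this case too.

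Let $N_e$ be the square of side $L/2$ concentric with $B_e$. It meets no other box, and all other walls are at distance at least $L/4$ from it. By Lemma \ref{lem:LR}, the state obtained from $\psi$ by applying all $V_b(\sigma)$ is $\approx\varphi$ on $N_e$. We conclude that, if $v,v'$ are the ends of $e$,
\begin{equation}\label{eq:localcut}
\psi_\sigma|_{N_e}\approx\psi_\sigma|_{N_e\cap S_v}\otimes\psi_\sigma|_{N_e\cap S_{v'}} .
\end{equation}

\subsection{Purity of the cells}

We now pass from the local statement \eqref{eq:localcut} to the purity of whole cells.

\begin{proof}[Proof of Theorem \ref{thm:res}(1)]
Fix $\sigma$. We have $\psi_\sigma=\omega_0'\circ\Gamma$, where $\omega_0'$ is the occupation state formed by $\omega_0$ and the registers. The automorphism $\Gamma$ is the product of an LGA, with generator bounded independently of $L$ and $\sigma$, and conjugation by the $C_e(\sigma)$.

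Let $p_x$ be the projections of $\omega_0'$. The commuting projections $\Pi_x=\Gamma^{-1}(p_x)$ satisfy $\psi_\sigma(\Pi_x)=1$. We claim that the product state $\widetilde\psi=\bigotimes_v\rho_v(\sigma)$ satisfies
\begin{equation}\label{eq:tilde}
\widetilde\psi(\Pi_x)\approx1\qquad\text{for all }x .
\end{equation}

Before conjugation by the $C_e$, the projection $\Pi_x$ is $\approx$ an operator in the ball of radius $L/100$ around $x$. There are three cases.
\begin{itemize}
\item The ball meets a box $B_e$. Then $\Pi_x$ is $\approx$ an operator in $\A_{N_e}$, and $\widetilde\psi\approx\psi_\sigma$ on $N_e$ by \eqref{eq:localcut}.
\item The ball meets no box and lies in one cell. Then $\widetilde\psi=\psi_\sigma$ on it.
\item The ball meets no box and meets several cells. Then it is at distance at least $L/20$ from all walls. By Lemma \ref{lem:LR}, $\psi_\sigma$ is $\approx$ an occupation state on it, so again $\widetilde\psi\approx\psi_\sigma$ there.
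\end{itemize}
This proves \eqref{eq:tilde}.

Fix $v$, and let $\Pi$ be the product of the $\Pi_x$ over $x\in S_v^{\,L}$. There are $O(L^2)$ factors, so $\widetilde\psi(\Pi)\approx1$. For $A\in\A_{S_v}$ with $\norm A\le1$, the operator $\Gamma(A)$ is $\approx$ an operator located in $S_v^{\,L}$. Hence \eqref{eq:P} gives $\Pi A\Pi\approx\psi_\sigma(A)\Pi$. By \eqref{eq:CS}, \emph{every} state in which $\Pi$ has expectation $\approx1$ is $\approx\rho_v(\sigma)$ on $S_v$.

Now write $\rho_v(\sigma)$ as a convex combination of vector states of definite charge. For at least one of these vectors $\chi$, the state $\chi\otimes\bigotimes_{v'\ne v}\rho_{v'}(\sigma)$ gives $\Pi$ an expectation of at least $\widetilde\psi(\Pi)$. Its restriction to $S_v$ is $\chi$. Therefore $\chi\approx\rho_v(\sigma)$, as Definition \ref{def:res} requires.
\end{proof}

\section{The construction in the plane}\label{sec:2d}

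In this section we prove Theorem \ref{thm:res}(2). We keep only those $L$ for which $\J=0$, so that all $y_{v,e}$ are integers.

\subsection{Removal of the charges}

Choose numbers $z_e\in\{0,1\}$ with $\sum_{e\ni v}z_e=n_v\bmod2$ at every junction. For instance, put $z_e=0$ on vertical walls and solve recursively along each horizontal line.

Orient each wall $e$, say from $v$ to $v'$, and add in $B_e$ two fresh registers, one in each cell. Multiply $C_e(\sigma)$ by a neutral unitary on these registers which takes their initial state to an occupation state with
\[ y_{v,e}\,\kappa_e(\sigma)+z_e \]
electrons moved from $S_v$ to $S_{v'}$. This number is even under $\sigma\to-\sigma$. So we may choose the unitary when the first adjacent spin is $+$, and extend it by covariance. The number is also bounded in terms of the number of modes per cell, so registers of a fixed size suffice.

We obtain a new resolution. By Proposition \ref{prop:J}, each of its charges $q_v$ is independent of $\sigma$ and is an even integer.

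Choose in each cell an atomic vector of charge $q_v$, and let $\omega$ be the product of these. Choose neutral unitaries $D_v(\sigma)\in\A_{S_v}$ which map $\chi_v(\sigma)$ to this vector up to a phase. They depend on the three spins at $v$. Once more we choose them when the first spin is $+$, and extend by covariance.

From now on $\psi_\sigma$ includes the $D_v(\sigma)$ as a third layer. Then
\begin{equation}\label{eq:cells}
\psi_\sigma|_{S_v}\approx\omega|_{S_v}\qquad\text{for all }v\text{ and }\sigma .
\end{equation}
Accordingly, we multiply \eqref{eq:w} by $\prod_{v\in\partial b}D_v(\sigma^b)$ on the left and by $\prod_{v\in\partial b}D_v(\sigma)^*$ on the right. The new $w_b(\sigma)$ is covariant, acts on the same six cells, and depends on the same seven spins.

\subsection{Removal of the phases}

Let $P_{\partial b}$ be the projection of $\omega$ on the six cells around $b$. By \eqref{eq:cells}, the unitary $w_b(\sigma)$ almost preserves its one-dimensional range:
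\begin{equation}\label{eq:c}
w_b(\sigma)P_{\partial b}\approx\eu^{2\pi\iu\,c_b(\sigma)}P_{\partial b},\qquad c_b(\sigma):=\frac1{2\pi}\arg\omega(w_b(\sigma))\in\R/\Z .
\end{equation}

Let $U(\sigma)$ be the product of the three layers over a large finite region containing all the gates involved. Then $w_b(\sigma)=U(\sigma^b)U(\sigma)^*$. This yields $w_b(\sigma^b)w_b(\sigma)=1$ and $w_{b'}(\sigma^b)w_b(\sigma)=w_b(\sigma^{b'})w_{b'}(\sigma)$. Together with covariance, these identities imply
\begin{equation}\label{eq:cocycle}
\begin{gathered}
c_b(\sigma)+c_b(\sigma^b)\approx0,\qquad c_b(\sigma)+c_{b'}(\sigma^b)\approx c_{b'}(\sigma)+c_b(\sigma^{b'}),\\
c_b(-\sigma)=-c_b(\sigma).
\end{gathered}
\end{equation}

Unlike the charges, the phases produce no obstruction.

\begin{lemma}\label{lem:phases}
There are functions $f_v(\sigma)\in\R/\Z$ of the three spins at $v$ such that
\[ f_v(-\sigma)=-f_v(\sigma),\qquad\sum_{v\in\partial b}\nabla_bf_v\approx c_b . \]
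\end{lemma}

\begin{proof}
\emph{Step 1: a primitive.} Let $S$ be a set of at most seven bricks. Start from the configuration with all spins $+$, and flip the spins in $S$ one at a time. Let $F(S)$ be the sum of the values of $c$ collected on the way. By \eqref{eq:cocycle}, the order matters only up to $\approx$. Put
\[ g(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}F(S'). \]
If $S$ contains non-adjacent bricks $b,b'$, then $g(S)\approx0$, because $c_b$ does not depend on $\sigma_{b'}$.

Every non-empty set $S$ of pairwise adjacent bricks is contained in the triple at some junction. Assign $S$ to one such junction, and define
\[ d_v(\sigma)=\sum_{S\text{ assigned to }v}g(S)\prod_{b\in S}\mathbf 1(\sigma_b=-). \]
M\"obius inversion gives $F(S)=\sum_{S'\subset S}g(S')$. Therefore
\[ \sum_{v\in\partial b}\nabla_bd_v\approx c_b \]
whenever $\sigma_b=+$ and all negative spins are neighbours of $b$. Both sides depend only on these seven spins, and both change sign, up to $\approx$, when $\sigma_b$ is flipped. So the relation holds for all $\sigma$.

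\emph{Step 2: the even part.} The function $d_v(\sigma)+d_v(-\sigma)$ is even. Since $\R/\Z$ is divisible, we can write
\begin{equation}\label{eq:even}
d_v(\sigma)+d_v(-\sigma)=2h_v+\sum_{e\ni v}u_{v,e}\,\kappa_e(\sigma),\qquad h_v,u_{v,e}\in\R/\Z .
\end{equation}
For a wall $e$ with ends $v,v'$, put $s_e=u_{v,e}+u_{v',e}$. Step 1 and the relation $c_b(-\sigma)=-c_b(\sigma)$ give $\sum_{e\in\partial b}\pm s_e\approx0$, for every choice of the six signs. Hence $2s_e\approx0$.

Let $\hat s_e\in\{0,\frac12\}$ be the value with $s_e\approx\hat s_e$. For large $L$ we have $\sum_{e\in\partial b}\hat s_e=0$ exactly, for every brick. As the plane is simply connected, there are $t_v\in\{0,\frac12\}$ with $\hat s_e=t_v+t_{v'}$.

Replace $u_{v,e}$ by $u_{v,e}+t_v$. This does not affect \eqref{eq:even}, because $\sum_{e\ni v}\kappa_e$ is $0$ or $2$. After the replacement, $s_e\approx0$ for all $e$.

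\emph{Step 3: correction.} Order the two bricks at each wall. Let $\lambda_e(\sigma)=1$ if their spins are $(+,-)$, and $\lambda_e(\sigma)=0$ otherwise. Then $\lambda_e(\sigma)+\lambda_e(-\sigma)=\kappa_e(\sigma)$. Set
\[ f_v=d_v-h_v-\sum_{e\ni v}u_{v,e}\,\lambda_e . \]
By \eqref{eq:even}, $f_v$ is odd. Moreover $\sum_{v\in\partial b}\nabla_b(f_v-d_v)=-\sum_{e\in\partial b}s_e\nabla_b\lambda_e\approx0$.
\end{proof}

Replace $D_v(\sigma)$ by $\eu^{-2\pi\iu f_v(\sigma)}D_v(\sigma)$. This preserves covariance, since $\theta$ is antilinear and $f_v$ is odd. Now \eqref{eq:c} becomes
\begin{equation}\label{eq:wone}
w_b(\sigma)P_{\partial b}\approx P_{\partial b}.
\end{equation}

\subsection{Restoring time-reversal symmetry}

\begin{proof}[Proof of Theorem \ref{thm:res}(2)]
We realize each spin with electrons. At one site of each brick, add two Kramers pairs $a_\uparrow,a_\downarrow,a'_\uparrow,a'_\downarrow$, and put
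\[ \ket\pm=\tfrac1{\sqrt2}\big(a_\uparrow^*a_\downarrow^*\pm\iu\,a'^*_\uparrow a'^*_\downarrow\big)\ket0 . \]
These orthonormal vectors have charge $2$ and are exchanged by time reversal. We prepare the new modes in the state $(\ket++\ket-)/\sqrt2=a_\uparrow^*a_\downarrow^*\ket0$. This state is atomic. It is also the eigenvector with eigenvalue $1$ of the flip $X_b=\ket+\bra-+\ket-\bra+$.

Let $G(\sigma)$ be any of the gates $V_b$, $C_e$, $D_v$. It depends on one, two or three spins. When the first of them is $+$, choose a neutral anti-self-adjoint logarithm $\ell(\sigma)$ of $G(\sigma)$, of norm at most $\pi$. Put $\ell(-\sigma)=\theta\ell(\sigma)$. The operator
\[ \sum_\sigma\ket\sigma\bra\sigma\otimes\ell(\sigma), \]
where the sum runs over the spins on which $G$ depends, is neutral and $\theta$-invariant. Its exponential is the gate $G$ controlled by the spins. Within one layer these operators commute.

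The three controlled layers therefore define a \emph{symmetric} LGA. It and its inverse enlarge supports by at most $C_0L$, for a universal constant $C_0$. Let $\Psi_L$ be the state obtained by applying them. Then $\Psi_L\sim\psi$.

We show that $\Psi_L$ is locally close to an atomic state. On the modes other than the spins, $\Psi_L$ is the average of the $\psi_\sigma$ over independent uniform spins. So it is $\approx\omega$ on each cell, by \eqref{eq:cells}.

As for the spins, the initial condition $X_b=1$ is transformed into
\[ \Psi_L\Big(\sum_\sigma\ket{\sigma^b}\bra\sigma\otimes w_b(\sigma)\Big)=1, \]
where the sum runs over the seven relevant spins. We have $\Psi_L(P_{\partial b})\approx1$. Hence \eqref{eq:CS} and \eqref{eq:wone} give $\Psi_L(X_b)\approx1$.

Thus $\Psi_L(p_x)\approx1$ for all $x$, where the $p_x$ are the projections of the atomic state formed by $\omega$ and the initial state of the spins. By Proposition \ref{prop:rigid}, $\Psi_L$ is trivial for large $L$. Therefore so is $\psi$.
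\end{proof}

\section{More on the $\Z_2$ invariant}\label{sec:Z2}

By Theorem \ref{thm:res}(2), every resolution of a non-trivial state has $\J=1$ for all large $L$. All our main results follow from this observation and the additivity of $\J$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take resolutions of $\psi$ and $\psi'$ as in Theorem \ref{thm:res}(1). Both have $\J=1$ for large $L$. The state $\psi\otimes\psi'$ satisfies Assumption \ref{ass}, and the stacked resolution has $\J=0$. So $\psi\otimes\psi'$ is trivial. In the same way $\psi'\otimes\psi'$ is trivial. Hence
\[ \psi\sim\psi\otimes(\psi'\otimes\psi')=(\psi\otimes\psi')\otimes\psi'\sim\psi'.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
The state $\psi_{\mathrm{KM}}$ satisfies Assumption \ref{ass} by Remark \ref{rem:band}, and is non-trivial by Theorem \ref{thm:BBR}. By Theorem \ref{thm:two}, every state is either trivial or equivalent to $\psi_{\mathrm{KM}}$. The index is $0$ in the first case and $1$ in the second.
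\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charges}]
By Proposition \ref{prop:J}, we must show that $\J=\Ind(\psi)$ for large $L$. If $\Ind(\psi)=1$, then $\psi$ is non-trivial, and so $\J=1$.

If $\Ind(\psi)=0$, then $\psi$ is trivial, and $\psi\otimes\psi_{\mathrm{KM}}\sim\psi_{\mathrm{KM}}$ is not. Stack the given resolution of $\psi$ with one of $\psi_{\mathrm{KM}}$. Both the stack and its second factor have $\J=1$ for large $L$. By additivity, the first factor has $\J=0$.
\end{proof}

In particular, although the charges $q_v$ depend on $\alpha$, on $L$ and on the way the walls are cut, the parity of their sum depends on none of these choices.

\appendix

\section{Removing small errors}\label{sec:iteration}

\begin{proposition}\label{prop:rigid}
Let $\psi$ be symmetric, and let $\psi\circ\alpha$ be an occupation state for an LGA $\alpha$. For each $L$ in an unbounded set, let $\Psi_L$ be obtained from $\psi$ by stacking with an atomic state and composing with a symmetric LGA. Assume that this LGA and its inverse enlarge supports by at most $C_0L$, with $C_0\in\mathbb N$ fixed.

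Suppose that $\Psi_L(p_x)\approx1$ for all $x$, where the $p_x$ are the projections of an atomic state $\omega_L$. Then, for $L$ large, $\Psi_L\circ\beta=\omega_L$ for some symmetric LGA $\beta$.
\end{proposition}

\begin{proof}
Put $K=10^4$ and $\ell_n=10C_0LK^n$. We construct symmetric states $\Psi^{(n)}$, starting from $\Psi^{(0)}=\Psi_L$. Each is obtained from the stacked state by a symmetric LGA which, together with its inverse, enlarges supports by at most $\ell_n/10$. Below, $C$ denotes universal constants.

\emph{Step 1: properties at scale $\ell_n$.} Divide the lattice into square blocks $c$ of side $\ell_n$, and measure distances in blocks. Put
\[ m_c=1-\prod_{x\in c}p_x,\qquad\epsilon_n=\sup_c\norm{m_c\Omega}, \]
where $\Omega$ is the GNS vector of $\Psi^{(n)}$. The $m_c$ are commuting, neutral, $\theta$-invariant projections.

There are numbers $\delta_n=O(\ell_n^{-\infty})$, uniformly in $n$ and $L$, with the following two properties.
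\begin{enumerate}[label=(\alph*)]
\item If $|c-c'|\ge2$, then $\norm{m_cm_{c'}\Omega}\le\epsilon_n^2+\delta_n$.
\item Let $X$ be the square of $5\times5$ blocks centred at $c$. There is a neutral projection $\Pi_c$, located in the concentric $7\times7$ square, such that
\[ \norm{\Pi_c\Omega-\Omega}\le\delta_n^2,\qquad\norm{\Pi_cA\Pi_c-\Psi^{(n)}(A)\Pi_c}\le\delta_n^2\norm A\quad(A\in\A_X). \]
\end{enumerate}
To see this, write $\Psi^{(n)}=\omega_0'\circ\Gamma$, with $\omega_0'$ an occupation state. By Lemma \ref{lem:LR}, $\Gamma^{\pm1}$ enlarge supports of size $O(\ell_n^2)$ by at most $\ell_n/4$, up to an error $O(\ell_n^{-\infty})$. Since $\omega_0'$ is a product state, (a) follows.

For (b), let $P$ be the projection of $\omega_0'$ on $X^{\ell_n/4}$. Take $\Pi_c=\Gamma^{-1}(P)$, with $\alpha$ replaced by its restriction to $X^{\ell_n/2}$, and use \eqref{eq:P}.

\emph{Step 2: the correction.} Write $\epsilon=\epsilon_n$ and $\delta=\delta_n$; we may assume $\delta\le1$. Define by functional calculus
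\[ T_c=m_c\Big(\sum_{|c'-c|\le2}m_{c'}\Big)^{-1}, \]
with the value $0$ on the kernel of the sum. Then $0\le T_c\le m_c$.

The operator $A_c'=\Pi_cT_c-T_c\Pi_c$ is neutral and anti-self-adjoint. By (b), $\norm{T_c\Pi_c}^2\le\epsilon^2+\delta^2$ and $\norm{\Pi_cT_c\Omega}\le\epsilon^2+C\delta$. Therefore
\begin{equation}\label{eq:A}
\norm{A'_c}\le2(\epsilon+\delta),\qquad\norm{(A'_c+T_c)\Omega}\le C(\epsilon^2+\delta).
\end{equation}
Both the state and $T_c$ are invariant under time reversal. So \eqref{eq:A} holds also for the $\theta$-invariant operator $A_c=\frac12(A_c'+\theta A_c')$.

Apply the gates $\eu^{A_c}$ in $49$ layers, according to the class of $c$ modulo $7$. Gates in one layer have disjoint supports. Call the resulting circuit $W$, and the new state $\Psi^{(n+1)}$. The circuit enlarges supports by at most $343\ell_n$, so the total enlargement stays below $\ell_{n+1}/10$.

\emph{Step 3: the new error.} Fix a block $c_0$. Only a universally bounded number of gates enter $W^*m_{c_0}W$, and so
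\[ W^*m_{c_0}W=m_{c_0}+\sum_{|c-c_0|\le3}[m_{c_0},A_c]+O\big((\epsilon+\delta)^2\big). \]
Using \eqref{eq:A} and $\norm{m_{c_0}\Omega}\le\epsilon$, we obtain
\[ \norm{W^*m_{c_0}W\Omega}\le\Big\|m_{c_0}\Big(1-\sum_{|c-c_0|\le3}T_c\Big)\Omega\Big\|+C(\epsilon^2+\delta). \]

Consider the subspace on which $m_{c_0}=1$ and $m_c=0$ whenever $2\le|c-c_0|\le3$. On it, the $T_c$ with $|c-c_0|\le1$ all have the denominator $\sum_{|c'-c_0|\le1}m_{c'}$, and the other $T_c$ in the sum vanish. Hence the sum equals $1$ on this subspace. By (a), the component of $m_{c_0}\Omega$ orthogonal to it has norm at most $C(\epsilon^2+\delta)$.

Each block at the next scale consists of $K^2$ blocks at the present one. We conclude that
\[ \epsilon_{n+1}\le C(\epsilon_n^2+\delta_n). \]

\emph{Step 4: convergence.} By hypothesis $\epsilon_0\approx0$. Fix $L$ so large that $\epsilon_0\le1/(4C)$ and $\delta_n\le1/(8C^2)$ for all $n$. Then $\epsilon_n\le1/(4C)$ for all $n$. It follows that $\epsilon_{n+1}\le\epsilon_n/4+C\delta_n$, so $\epsilon_n\to0$.

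For every $\lambda>0$ we then have $\epsilon_{n+1}\le\lambda\epsilon_n+C\delta_n$ for large $n$. Since $\ell_n$ grows geometrically, this implies $\epsilon_n=O(\ell_n^{-\infty})$.

Run the $n$-th circuit during the time interval $[1-2^{-n},1-2^{-n-1}]$, switching each layer on and off continuously. On this interval, the $k$-th norm of the generator is at most $C_k2^n\ell_n^k(\epsilon_n+\delta_n)$. This tends to $0$ as $n\to\infty$, for every $k$. We thus obtain a symmetric LGA $\beta$, and $\Psi_L\circ\beta=\lim_n\Psi^{(n)}$ on local observables. The limit gives expectation $1$ to every $p_x$, so it equals $\omega_L$.
\end{proof}

\end{document}
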